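\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Small $L^4$ Norm by Averaging over Rotations]{Littlewood Polynomials of Small $L^4$ Norm by Averaging over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Littlewood's $L^4$ problem concerns the small values of $\|f\|_4/\|f\|_2$ for polynomials $f$ of large degree with coefficients $\pm1$. Jedwab, Katz, and Schmidt used shifted and periodically extended Fekete polynomials to obtain a limiting ratio below $\sqrt[4]{22/19}$. We give a short, elementary, and self-contained proof of their theorem, together with their formula for arbitrary shift and length. It needs neither Weil's bound nor their estimate for exponential sums in three variables.

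\section{Introduction}
A \emph{Littlewood polynomial} is a polynomial each of whose coefficients is $1$ or $-1$. Its flatness on the unit circle can be measured by comparing the norms
\[
\|f\|_\alpha=\left(\frac1{2\pi}\int_0^{2\pi}|f(e^{i\theta})|^\alpha\,d\theta\right)^{1/\alpha}
\]
for $\alpha=4$ and $\alpha=2$. The problem of making $\|f\|_4/\|f\|_2$ small goes back to Littlewood~\cite{L66}. In communications it is the problem of making the \emph{merit factor} $\|f\|_2^4/(\|f\|_4^4-\|f\|_2^4)$ large.

The Rudin--Shapiro polynomials give the limiting ratio $\sqrt[4]{4/3}$ \cite{L68}, and H{\o}holdt and Jensen~\cite{HJ} reached $\sqrt[4]{7/6}$ with shifted Fekete polynomials. Computations of Borwein, Choi, and Jedwab~\cite{BCJ} indicated that periodic extension lowers the ratio further. Jedwab, Katz, and Schmidt confirmed this with the following result \cite[Theorem~1.1]{JKS}.

\begin{theorem}\label{main}
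Let $c$ be the least root of $P(x)=27x^3-498x^2+1164x-722$. Then $c<22/19$, and there are Littlewood polynomials $h_1,h_2,\ldots$ whose degrees tend to infinity and for which $\|h_n\|_4/\|h_n\|_2\to\sqrt[4]{c}$.
\end{theorem}

A recent preprint of OpenAI~\cite{OAI} shows that the ratio can even tend to~$1$. The existence statement in Theorem~\ref{main} can be deduced from this by changing one sign at a time. That route is much longer and is not explicit: it passes through hypergraph coloring, stationary phase, and discrepancy theory.

Two approaches to the extended Fekete polynomials themselves are known. The original one~\cite{JKS}, developed in \cite{JKS2}, \cite{Katz}, \cite{GS}, writes $\|f\|_4^4$ as a sum over the solutions of $j_1+j_2=j_3+j_4$ in an interval and expands it in Gauss sums. The error is controlled by Weil's bound and by an estimate for exponential sums over these solutions \cite[Lemma~2.2]{JKS}, which requires several subdivisions and an induction. The second approach rotates the variable by a random $p$th root of unity and treats shifted Legendre symbols as independent signs. This idea is found in work of Conrey, Granville, Poonen, and Soundararajan~\cite{CGPS} and of Klurman, Lamzouri, and Munsch~\cite{KLM}, with antecedents in~\cite{Mont}. Bober, Klurman, and Shala \cite[Theorem~2]{BKS} carry it out for arbitrary shift and length, obtaining a limiting random process by Poisson summation, truncation, tightness, and moments of all orders.

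We take the polynomials and the separation into paired and unpaired terms from the first approach, and the rotation from the second. The simplification comes from writing $f$ as a finite sum of rotated Dirichlet kernels and estimating the error \emph{before} integrating over the circle. The error is then bounded by a small multiple of the fourth power of a sum in one variable, so the exponential sum lemma disappears, and no truncation or limiting process takes its place. The main terms come from Parseval's identity. Finally, as is also visible in \cite[Theorem~4.1]{JKS2}, any power saving in the character sums is enough. We therefore replace Weil's bound by Davenport's older bound $O(p^{3/4})$~\cite{Dav}, which we prove by the averaging method of Mordell~\cite{Mor}. None of the results cited above is assumed in the proofs.

\section{The $L^4$ Norm of Shifted and Extended Fekete Polynomials}

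Let $\chi$ be the Legendre symbol modulo an odd prime $p$. For integers $r$ and $t\ge0$, the \emph{generalized Fekete polynomial} of~\cite{JKS} is
\[
f_p^{(r,t)}(z)=\sum_{j=0}^{t-1}\chi(j+r)z^j.
\]
Write $x_+=\max(0,x)$ and
\[
\Phi(R,T)=2\sum_{n\in\Z}(T-|n|)_+^2+\sum_{n\in\Z}(T-|T+2R-n|)_+^2-\frac{4T^3}{3}.
\]
Call a quadruple \emph{paired} if its entries can be split into two pairs of equal elements. In an unpaired quadruple, some entry differs from the other three. All implied constants are absolute. We first prove \cite[Theorem~2.1]{JKS}.

\begin{theorem}\label{formula}
If $r/p$ and $t/p$ have finite limits $R$ and $T$ as $p\to\infty$, then $\|f_p^{(r,t)}\|_4^4/p^2\to\Phi(R,T)$.
\end{theorem}

\begin{proof}
Put $f=f_p^{(r,t)}$ and $\e=e^{2\pi i/p}$. For $|z|=1$ and $k\in\F_p$, let
\[
D(z)=\sum_{j=r}^{r+t-1}z^j,\qquad D_k=D(\e^kz).
\]
The Gauss sum $G=\sum_k\chi(k)\e^k$ satisfies $\sum_k\chi(k)\e^{jk}=G\chi(j)$ for all $j$, and so $|G|^2=p$ by Parseval's identity on $\F_p$. Hence $Gz^rf(z)=\sum_k\chi(k)D_k$. Replacing $z$ by $\e^{-x}z$ gives
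\[
\sqrt p\,|f(\e^{-x}z)|=\bigg|\sum_{k\in\F_p}\chi(x+k)D_k\bigg|.
\]
Take fourth powers and average over $x\in\F_p$:
\begin{equation}\label{average}
p\sum_{x\in\F_p}|f(\e^{-x}z)|^4=\sum_{k_1,\ldots,k_4\in\F_p}\bigg[\frac1p\sum_{x\in\F_p}\prod_{i=1}^4\chi(x+k_i)\bigg]D_{k_1}D_{k_2}\overline{D_{k_3}D_{k_4}}.
\end{equation}
If $(k_1,\ldots,k_4)$ is paired, the product equals $1$ for all but at most two values of $x$, so the bracket is $1+O(1/p)$. Otherwise the bracket is $O(p^{-1/4})$, by Lemma~\ref{character} below. The three possible pairings overlap only when all the $k_i$ are equal. Thus \eqref{average} equals
\begin{equation}\label{pointwise}
2\Big(\sum_k|D_k|^2\Big)^2+\Big|\sum_kD_k^2\Big|^2-2\sum_k|D_k|^4+O\bigg(p^{-1/4}\Big(\sum_k|D_k|\Big)^4\bigg).
\end{equation}

Summing the geometric series shows that $|D(e^{i\theta})|\le\min(t,\pi/|\theta|)$ for $|\theta|\le\pi$. The arguments of the points $\e^kz$ are spaced $2\pi/p$ apart. Using the bound $t$ for the nearest argument on each side of $0$, and recalling that $t/p$ is bounded, we get
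\[
\sum_k|D_k|\le2t+2\sum_{m=1}^{p}\frac{p}{2m}\le 2p\log p
\]
for large $p$, uniformly in $z$.

It remains to integrate over the circle. The left side of \eqref{average} has mean $p^2\|f\|_4^4$. For the terms of \eqref{pointwise}, observe that
\[
|D(z)|^2=\sum_{m\in\Z}(t-|m|)_+\,z^m,\qquad D(z)^2=z^{t+2r-1}|D(z)|^2.
\]
Summing a Laurent polynomial over the rotations $z\mapsto\e^kz$ multiplies the terms $z^{np}$ by $p$ and removes all others. Parseval's identity and division by $p^2$ therefore give
\begin{multline*}
\|f\|_4^4=2\sum_{n\in\Z}(t-|n|p)_+^2+\sum_{n\in\Z}(t-|t+2r-1-np|)_+^2\\
-\frac2p\sum_{m\in\Z}(t-|m|)_+^2+O\big(p^{7/4}(\log p)^4\big).
\end{multline*}
The sum over $m$ is $(2t^3+t)/3$, and only a bounded set of $n$ contributes to the other two sums. Divide by $p^2$ and let $p\to\infty$.
\end{proof}

The character sum bound used above also comes from a fourth moment.

\begin{lemma}\label{character}
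If $(k_1,\ldots,k_4)\in\F_p^4$ is unpaired, then
\[
\bigg|\sum_{x\in\F_p}\prod_{i=1}^4\chi(x+k_i)\bigg|\le3p^{3/4}+1.
\]
\end{lemma}

\begin{proof}
For $Q\in\F_p[y]$, write $S(Q)=\sum_{y\in\F_p}\chi(Q(y))$. We may assume that $k_4$ differs from $k_1,k_2,k_3$. Substituting $x+k_4=1/y$ and using $\chi(y^4)=1$ for $y\ne0$ turns our sum into $S(F)-1$, where $F$ is the cubic
\[
F(y)=\prod_{i=1}^3\big(1+(k_i-k_4)y\big).
\]
If $F$ is the cube of a linear polynomial, then $S(F)=0$. So suppose that $F$ has two distinct roots $u,v\in\F_p$.

Choose $Q$ uniformly from the $p^4$ polynomials of degree at most $3$. By interpolation, its values at up to four distinct points are independent and uniform. Hence $\prod_{i=1}^4\chi(Q(y_i))$ has mean zero unless $(y_1,\ldots,y_4)$ is one of the at most $3p^2$ paired quadruples. It follows that
\[
\sum_{\deg Q\le3}S(Q)^4\le3p^6.
\]

Each of the $p(p-1)^2$ triples $(a,b,d)\in\F_p^3$ with $ab\ne0$ gives a cubic $Q(y)=aF(by+d)$ with $S(Q)=\pm S(F)$. A given $Q$ arises at most six times, because the triple is determined by the ordered pair of distinct roots of $Q$ that $y\mapsto by+d$ sends to $(u,v)$. Therefore $p(p-1)^2S(F)^4\le18p^6$. Since $p-1\ge p/2$, this gives $S(F)^4\le72p^3$, and so $|S(F)|\le3p^{3/4}$.
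\end{proof}

\section{Littlewood Polynomials with Limiting Ratio $\sqrt[4]{c}$}

Let $g_p^{(r,t)}$ be the Littlewood polynomial obtained by changing the zeros among the $t$ coefficients of $f_p^{(r,t)}$ to $1$. Then $\|g_p^{(r,t)}\|_2^2=t$.

\begin{corollary}\label{signs}
Under the hypotheses of Theorem~\ref{formula}, $\|g_p^{(r,t)}\|_4^4/p^2\to\Phi(R,T)$. In particular, if $T>0$ then $\|g_p^{(r,t)}\|_4^4/\|g_p^{(r,t)}\|_2^4\to\Phi(R,T)/T^2$.
\end{corollary}

\begin{proof}
At most $\lceil t/p\rceil$ coefficients change. By the triangle inequality, the $L^4$ norm changes by at most $\lceil t/p\rceil=o(\sqrt p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $1\le T\le3/2$ and $R=(3-2T)/4$, and take $r=\lfloor Rp\rfloor$ and $t=\lfloor Tp\rfloor$. As $T+2R=3/2$, the limit $\Phi(R,T)/T^2$ in Corollary~\ref{signs} is
\[
U(T)=\frac{2T^2+4(T-1)^2+2(T-\frac12)^2}{T^2}-\frac{4T}3=8-\frac{4T}3-\frac{10}T+\frac9{2T^2}.
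\]
On $[1,3/2]$, the function $-3T^3U'(T)=4T^3-30T+27$ decreases from $1$ to $-9/2$. Its zero $T_0$ in this interval is thus the unique minimum point of $U$ there, and $\gamma=U(T_0)<U(1)=7/6$. It suffices to show that $\gamma=c<22/19$.

The cubic $6x^2(\gamma-U(x))=8x^3+6(\gamma-8)x^2+60x-27$ has $T_0$ as a repeated root. Its discriminant
\[
864\big(27(\gamma-8)^3+150(\gamma-8)^2-1620(\gamma-8)-9458\big)=864P(\gamma)
\]
therefore vanishes. For $x\le7/6$ we have $P'(x)=81x^2+(1164-996x)>0$, so $\gamma$ is the least root of $P$. Since $22/19<7/6$ and $P(22/19)=178/19^3>0$, we also have $\gamma<22/19$.
\end{proof}

This completes the proof of the main theorem. As a complement, we recover the optimality of these parameters \cite[Corollary~3.2]{JKS}, using convexity in place of the original minimization over six planar regions.

\begin{corollary}\label{optimal}
For all real $R$ and all $T>0$ we have $\Phi(R,T)/T^2\ge c$. Equality holds exactly when $T=T_0$ and $R\in\frac14(3-2T_0)+\frac12\Z$. Moreover, $\|g_p^{(r,t)}\|_4/\|g_p^{(r,t)}\|_2$ tends to infinity whenever $t/p$ does.
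\end{corollary}

\begin{proof}
Let $\delta$ be the fractional part of $T+2R$. By the convexity of $x_+^2$, the second sum in $\Phi$ is at least
\[
(T-\delta)_+^2+(T-1+\delta)_+^2\ge2(T-\tfrac12)_+^2,
\]
and this inequality is strict if $T>1/2$ and $\delta\ne1/2$. For $1\le T\le3/2$ we obtain $\Phi/T^2\ge U(T)\ge c$, with equality throughout exactly when $\delta=1/2$ and $T=T_0$. For $1/2\le T\le1$ we obtain
\[
\Phi\ge2T^2+2(T-\tfrac12)^2-\tfrac43T^3=\tfrac76T^2+\tfrac16(1-T)(8T^2-9T+3)\ge\tfrac76T^2,
\]
and for $T\le1/2$ we have $\Phi/T^2\ge2-4T/3\ge4/3$. In both cases $\Phi/T^2>c$.

For large $T$ we argue as in~\cite{JKS}. The coefficients of $g=g_p^{(r,t)}$ have period $p$, so $z^{np}$ has coefficient $(t-|n|p)_+$ in $|g(z)|^2$. By Parseval's identity,
\[
\|g\|_4^4/\|g\|_2^4\ge\sum_{n\in\Z}(1-|n|p/t)_+^2.
\]
The right side is at least $11/9>c$ when $t/p\ge3/2$, and it tends to infinity with $t/p$.
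\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} J.~W. Bober, O.~Klurman, and B.~Shala, \emph{Distribution of mixed character sums and extremal problems for Littlewood polynomials}, arXiv:2510.06161.

\bibitem{BCJ} P.~Borwein, K.-K.~S. Choi, and J.~Jedwab, \emph{Binary sequences with merit factor greater than $6.34$}, IEEE Trans. Inform. Theory \textbf{50} (2004), 3234--3249.

\bibitem{CGPS} B.~Conrey, A.~Granville, B.~Poonen, and K.~Soundararajan, \emph{Zeros of Fekete polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{50} (2000), 865--889.

\bibitem{Dav} H.~Davenport, \emph{On the distribution of quadratic residues (mod $p$)}, J. London Math. Soc. \textbf{6} (1931), 49--54.

\bibitem{GS} C.~G\"unther and K.-U. Schmidt, \emph{Merit factors of polynomials derived from difference sets}, arXiv:1503.05858.

\bibitem{HJ} T.~H{\o}holdt and H.~E. Jensen, \emph{Determination of the merit factor of Legendre sequences}, IEEE Trans. Inform. Theory \textbf{34} (1988), 161--164.

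\bibitem{JKS} J.~Jedwab, D.~J. Katz, and K.-U. Schmidt, \emph{Littlewood polynomials with small $L^4$ norm}, Adv. Math. \textbf{241} (2013), 127--136; arXiv:1205.0260.

\bibitem{JKS2} J.~Jedwab, D.~J. Katz, and K.-U. Schmidt, \emph{Advances in the merit factor problem for binary sequences}, J. Combin. Theory Ser. A \textbf{120} (2013), 882--906; arXiv:1205.0626.

\bibitem{Katz} D.~J. Katz, \emph{Asymptotic $L^4$ norm of polynomials derived from characters}, arXiv:1205.1069.

\bibitem{KLM} O.~Klurman, Y.~Lamzouri, and M.~Munsch, \emph{$L_q$ norms and Mahler measure of Fekete polynomials}, arXiv:2306.07156.

\bibitem{L66} J.~E. Littlewood, \emph{On polynomials $\sum^n\pm z^m$, $\sum^ne^{\alpha_mi}z^m$, $z=e^{\theta i}$}, J. London Math. Soc. \textbf{41} (1966), 367--376.

\bibitem{L68} J.~E. Littlewood, \emph{Some Problems in Real and Complex Analysis}, D.~C. Heath, Lexington, MA, 1968.

\bibitem{Mont} H.~L. Montgomery, \emph{An exponential polynomial formed with the Legendre symbol}, Acta Arith. \textbf{37} (1980), 375--380.

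\bibitem{Mor} L.~J. Mordell, \emph{On a sum analogous to a Gauss's sum}, Quart. J. Math. Oxford \textbf{3} (1932), 161--167.

\bibitem{OAI} OpenAI, \emph{Asymptotically minimal maxima of real Littlewood polynomials}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
\end{document}
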